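\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Ts}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\base}{\mathcal{B}}
\newcommand{\tv}{\mathbb{TV}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
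\newtheorem{rem}[theorem]{Remark}
\newtheorem*{ex*}{Example}

\title{Phantoms on Rational $\CC^*$-Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a rational $\CC^*$-surface carrying an exceptional sequence of line bundles which has maximal length but is not full. Its derived category therefore contains a phantom. The surface is the minimal resolution of a log del Pezzo surface, and all required vanishing is checked by hand. It follows that every smooth projective rational variety with a torus action of complexity one acquires a phantom after equivariant blowups. We also show that Bondal's degeneration conjecture for toric systems fails on $\CC^*$-surfaces, even if arbitrary chains of deformations and degenerations are allowed.
\end{abstract}

\maketitle

\section*{Introduction}

L.~Hille and M.~Perling \cite{HP} attached a toric surface to every exceptional sequence of line bundles of length $\rk K_0(X)$ on a rational surface $X$, and A.~Bondal suggested that $X$ should degenerate to it. A.~Hochenegger and N.~Ilten \cite{HI} studied this idea on rational $\CC^*$-surfaces, all of which degenerate to toric surfaces. They raised the question whether a sequence of this length is always full \cite[Section 3.1]{HI}, and proved that it is on toric surfaces of Picard number $3$ and $4$. If such a sequence is not full, its orthogonal is a \emph{phantom}: a nonzero admissible subcategory of $\D^b(X)$ whose Grothendieck group and Hochschild homology vanish.

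For arbitrary rational surfaces the answer is negative. J.~Krah \cite{Kr} found a phantom on the blowup of $\PP^2$ in ten general points. Further phantoms are now known on blowups of $\PP^2$ in ten or eleven general points \cite{K+,MXY1,MXY2} and on blowups of Hirzebruch surfaces in general points \cite{K+,HLSZ}. These constructions rely on the general position of the points to solve interpolation problems of high degree, and none of the surfaces has a $\CC^*$-action. In the other direction, there are no phantoms on del Pezzo surfaces \cite{Pi}, nor on surfaces with a smooth anticanonical curve \cite{BK,MXY1}.

One might thus hope that a torus action, or positivity of the anticanonical class, rules out phantoms on a surface. The following surface shows that the two together do not.

\begin{ex*}
Let $t_1,t_2,t_3\in\CC^*$ be distinct, and let $\Gamma_i\subset\PP^2$ be the conic $yz=t_ix^2$. The three conics are mutually tangent at $O=[0:0:1]$ and at $O'=[0:1:0]$. Blow up the first five infinitely near points of $\Gamma_1$ at $O$, the first five of $\Gamma_2$ at $O$, and the first three of $\Gamma_3$ at $O'$. The first two lists have two points in common, so there are eleven blowups in all. Call the resulting surface $X$. The action $\lambda\cdot[x:y:z]=[\lambda x:\lambda^2y:z]$ of $\CC^*$ lifts to $X$.
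\end{ex*}

\begin{mainthm}\label{main:1}
The $\CC^*$-surface $X$ has an exceptional sequence of line bundles of length $\rk K_0(X)=14$ which is not full. The orthogonal of this sequence is a universal phantom. Moreover, $X$ is the minimal resolution of a log del Pezzo surface; in particular, $-K_X$ is big and $X$ is a Mori dream space.
\end{mainthm}

This answers the question of Hochenegger and Ilten within the class of surfaces that they consider. It also shows that the absence of phantoms on del Pezzo surfaces does not extend to smooth surfaces of Fano type. Since there is only one equivariant birational class of rational $T$-varieties of complexity one in each dimension, the phenomenon spreads to all of them:

\begin{mainthm}\label{main:2}
Let $Z$ be a smooth projective rational variety of dimension $n\geq2$ with an effective action of a torus of dimension $n-1$. Then there is a sequence of blowups $Z'\to Z$ in smooth invariant centers such that $\D^b(Z')$ contains a phantom.
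\end{mainthm}

We then return to Bondal's conjecture. Let $\Ts$ be the toric system of our sequence, and let $\tv(\Ts)$ be the associated toric surface. By \cite[Main Theorem 1]{HI}, a chain of homogeneous deformations and degenerations leads from $X$ to $\tv(\Ts)$. However, no chain can match up the exceptional sequences:

\begin{mainthm}\label{main:3}
Let $\Ts'$ be a toric system on a surface $X'$ obtained from $(X,\Ts)$ by any chain of deformations and degenerations through smooth rational surfaces. Then $\Ts'$ is not constructible. If $X'$ is toric, then $\Ts'$ is not exceptional; in particular, it is not the canonical toric system of $\tv(\Ts)$.
\end{mainthm}

Our method starts from Krah's idea of applying a lattice involution to a numerically exceptional sequence. We use the involution for eleven points, as in \cite{K+,MXY1}, and we detect non-fullness with A.~Kuznetsov's height criterion \cite{Ku}. The new ingredient is the sequence to which the involution is applied. It is chosen so that the anticanonical degree never rises by more than one along it. As a result, all $91$ vanishing conditions concern plane curves of degree at most three with simple base points, see Theorem \ref{thm:criterion}. These conditions are weak enough to hold for a $\CC^*$-invariant configuration. We do not know whether $12$ is the smallest Picard number of a $\CC^*$-surface with a phantom, and the construction produces no phantom on a toric surface.

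The paper is organized as follows. Section \ref{sec:surface} describes the geometry of $X$. In Section \ref{sec:exceptional} we define the sequence on an arbitrary elevenfold blowup of $\PP^2$, determine when it is exceptional, and show that it is never full. Section \ref{sec:phantoms} contains the proofs of Main Theorems \ref{main:1} and \ref{main:2}, and Section \ref{sec:degenerations} that of Main Theorem \ref{main:3}. We work over $\CC$ throughout.

\section{A Rational $\CC^*$-Surface}\label{sec:surface}

In this section, we fix notation for blowups of the plane, describe the invariant curves on $X$, and give a test for non-effectivity on $X$.

\subsection{Blowup Basics}
Let $Y$ be obtained from $\PP^2$ by successively blowing up points. We write $H$ for the pullback of a line. We use the same symbol for a blown-up point and for the total transform on $Y$ of its exceptional curve, and call the latter an \emph{exceptional class}. The exceptional classes are pairwise orthogonal of square $-1$, and together with $H$ they form a basis of $\Pic(Y)$. The \emph{degree} of a class is its intersection number with $H$. As $H$ is nef, a class of negative degree is not effective.

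\begin{lemma}\label{lem:zero}
Let $v_1,\ldots,v_m,w$ be distinct exceptional classes. If $w$ is not infinitely near to any $v_i$, then $v_1+\cdots+v_m-w$ is not effective.
\end{lemma}

\begin{proof}
An effective divisor of degree zero is supported on the curves contracted by $Y\to\PP^2$, and their classes are linearly independent. The strict transform of the exceptional curve of $w$ occurs in $w$ with coefficient one, and it occurs in no $v_i$.
\end{proof}

\subsection{Invariant Curves}
Let $X$ be the surface from the introduction. We name its eleven points as follows, listing each chain in the order of blowing up:
\begin{align*}
Z_1&=\{e_1,e_2,e_3,q_1,q_2\}&&\text{along $\Gamma_1$ at $O$},\\
Z_2&=\{e_1,e_2,r_1,r_2,r_3\}&&\text{along $\Gamma_2$ at $O$},\\
Z_3&=\{s_1,s_2,q_3\}&&\text{along $\Gamma_3$ at $O'$}.
\end{align*}
The letters are chosen to suit Section \ref{sec:exceptional}. The conics are invariant and $O,O'$ are fixed. Hence every center is a fixed point, and $X$ is a $\CC^*$-surface of Picard number $12$.

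The function $t=yz/x^2$ defines an invariant morphism $X\to\PP^1$ with fiber class $F=2H-e_1-e_2-s_1-s_2$. Its general fiber is an orbit closure. The two fixed points of this fiber sweep out the sections
\[
D_+=e_2-e_3-r_1,\qquad D_-=s_2-q_3,
\]
with $D_+^2=-3$ and $D_-^2=-2$. Every other invariant curve lies in a fiber. There are five singular fibers. Each is a chain, which we list from $D_+$ to $D_-$:
\[
\begin{array}{c|l|l|l}
t&\text{components}&\text{self-intersections}&\text{multiplicities}\\ \hline
\infty&e_1-e_2,\ H-e_1-s_1,\ s_1-s_2&-2,-1,-2&1,2,1\\
t_1&e_3-q_1,\ q_1-q_2,\ q_2,\ C_1&-2,-2,-1,-3&1,2,3,1\\
t_2&r_1-r_2,\ r_2-r_3,\ r_3,\ C_2&-2,-2,-1,-3&1,2,3,1\\
t_3&C_3,\ q_3&-1,-1&1,1\\
0&H-e_1-e_2,\ H-s_1-s_2&-1,-1&1,1
\end{array}
\]
Here $C_i$ is the strict transform of $\Gamma_i$, so that $C_1=F-e_3-q_1-q_2$, $C_2=F-r_1-r_2-r_3$ and $C_3=F-q_3$.

\begin{prop}\label{prop:logfano}
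The surface $X$ is the minimal resolution of a log del Pezzo surface. In particular, $-K_X$ is big and $X$ is a Mori dream space.
\end{prop}

\begin{proof}
Consider the simple normal crossing divisor
\begin{align*}
\Delta={}&\tfrac67D_++\tfrac37(e_1-e_2)+\tfrac47(e_3-q_1)+\tfrac27(q_1-q_2)+\tfrac47(r_1-r_2)+\tfrac27(r_2-r_3)\\
&+\tfrac45D_-+\tfrac25(s_1-s_2)+\tfrac35C_1+\tfrac35C_2,
\end{align*}
and set $N=-(K_X+\Delta)$. From the table, $N$ has intersection number zero with the ten components of $\Delta$. It has intersection number $6/35$ with $H-e_1-s_1$, and $4/35$ with $q_2$ and $r_3$. On the two components of the fibers over $t_3$ and $0$ the numbers are $1/7$ and $1/5$. Thus $N.F=12/35$. Every curve degenerates under the action to an effective invariant divisor, so $N$ is nef. Moreover,
\[
-K_X=D_++D_-+2F-(H-e_1-s_1)-(q_1-q_2)-2q_2-(r_2-r_3)-2r_3,
\]
whence $N^2=-K_X.N=(24-6-8-8)/35>0$.

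The pair $(X,\Delta)$ is klt, so $N$ is semiample by the basepoint-free theorem. A curve contracted by $N$ has negative self-intersection and is therefore invariant. Hence $N$ contracts exactly the components of $\Delta$, none of which is a $(-1)$-curve, and the image is a log del Pezzo surface. Finally, $-K_X=N+\Delta$ is big, and a smooth rational surface with big anticanonical class is a Mori dream space \cite{TVV}.
\end{proof}

\subsection{Plane Curves of Low Degree}
Give the monomial $x^ay^bz^c$ the weight $a+2b$. Let $n_{d,k}$ be the number of monomials of degree $d$ and weight $k$. For $k=0,\ldots,2d$, these numbers are
\begin{equation}\label{eq:dims}
d=1:\ (1,1,1),\qquad d=2:\ (1,1,2,1,1),\qquad d=3:\ (1,1,2,2,2,1,1).
\end{equation}

\begin{lemma}\label{lem:weights}
Let $S$ be a set of exceptional classes on $X$, and put $m_i=|S\cap Z_i|$. Suppose that for each $0\leq k\leq 2d$, at least $n_{d,k}$ of the three inequalities
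\[
k<m_1,\qquad k<m_2,\qquad k>2d-m_3
\]
hold. Then $dH-\sum_{v\in S}v$ is not effective.
\end{lemma}

\begin{proof}
A section of this class is a form $f$ of degree $d$ whose pullback vanishes on the effective divisor $\sum_{v\in S}v$. For $i=1,2$, each class in $Z_i$ meets $C_i$ with multiplicity one at the point over $O$. So $f|_{\Gamma_i}$ vanishes to order at least $m_i$ at $O$. Likewise, $f|_{\Gamma_3}$ vanishes to order at least $m_3$ at $O'$.

Decompose $f=\sum f_k$ by weight, and write
\[
f_k(\xi\eta,t\xi^2,\eta^2)=\varphi_k(t)\,\xi^k\eta^{2d-k}.
\]
The monomials of weight $k$ contribute consecutive powers of $t$ to $\varphi_k$. Thus $\varphi_k$ is a power of $t$ times a polynomial of degree less than $n_{d,k}$, and it vanishes only if $f_k$ does.

For $t=t_i$ the substitution parametrizes $\Gamma_i$, with $O$ at $\xi=0$ and $O'$ at $\eta=0$. Hence the $i$-th inequality implies $\varphi_k(t_i)=0$. The $t_i$ are distinct and nonzero, so every $\varphi_k$ is zero, and $f=0$.
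\end{proof}

\section{Exceptional Sequences and Toric Systems}\label{sec:exceptional}

We recall the basic notions in Section \ref{sec:basics} and define our sequence in Section \ref{sec:sequence}. Its exceptionality and its failure to be full are treated in Sections \ref{sec:criterion} and \ref{sec:nonfull}.

\subsection{Basics}\label{sec:basics}
Let $Y$ be a smooth projective rational surface with canonical class $K$. We identify divisor classes with line bundles. Every line bundle on $Y$ is an exceptional object. A sequence $(L_1,\ldots,L_n)$ is therefore \emph{exceptional} exactly when $H^\bullet(L_i-L_j)=0$ for all $i<j$. It is \emph{full} if it generates $\D^b(Y)$.

If the sequence is exceptional and $n=\rk K_0(Y)$, its \emph{toric system} $\Ts=(A_1,\ldots,A_n)$ is given by $A_i=L_{i+1}-L_i$ for $i<n$ and $A_n=L_1-K-L_n$. Toric systems arising in this way are called \emph{exceptional}. By \cite{HP}, there is a smooth toric surface $\tv(\Ts)$ whose invariant curves have self-intersection numbers $A_1^2,\ldots,A_n^2$.

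We need two known results. The first is the special case of Kuznetsov's criterion which was also used in \cite{Kr}.

\begin{prop}[{\cite[Corollary 6.2]{Ku}}]\label{prop:height}
An exceptional sequence of line bundles $(L_1,\ldots,L_n)$ on $Y$ with $\Hom(L_i,L_j)=0$ for all $i<j$ is not full.
\end{prop}

\begin{proof}
Let $\epsilon(L,L')$ be the least $k$ with $\Ext^k(L,L')\neq0$, or $\infty$ if there is none. The cited result says that the sequence is not full if
\[
\epsilon(L_{a_0},L_{a_1})+\cdots+\epsilon(L_{a_{p-1}},L_{a_p})+\epsilon(L_{a_p},L_{a_0}-K)-p>-2
\]
for all $p\geq0$ and $a_0<\cdots<a_p$. In our case the first $p$ terms are at least one, and the next is nonnegative.
\end{proof}

\begin{prop}[{\cite[Proposition 3.9]{Hu}}]\label{prop:open}
Let $\cX\to\base$ be a smooth projective morphism of varieties with connected fibers. Consider a sequence of line bundles on $\cX$ which is exceptional on every fiber. If it is full on one fiber, then it is full on all fibers over a Zariski open neighborhood.
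\end{prop}

\subsection{The Sequence}\label{sec:sequence}
For the rest of this section, $Y$ is any surface obtained from $\PP^2$ by eleven successive blowups. Its exceptional classes are labeled, in any way, by
\[
e_1,e_2,e_3,\qquad q_1,q_2,q_3,\qquad r_1,r_2,r_3,\qquad s_1,s_2.
\]
Let $\be,\bq,\br,\bs$ be the sums of these four groups. Then $K=-3H+\be+\bq+\br+\bs$ and $K^2=-2$. Consequently,
\[
\iota(D)=-D-(K.D)K
\]
is an isometry of $\Pic(Y)$ which fixes $K$. By Riemann--Roch, it preserves Euler characteristics.

\begin{definition}\label{def:sequence}
Define classes $U_i$, with anticanonical degrees $\mu_i=-K.U_i$, by the table
\[
\begin{array}{c|l|c||c|l|c}
i&U_i&\mu_i&i&U_i&\mu_i\\ \hline
1&s_1&1&8&H-\bq+q_1&1\\
2&s_2&1&9&H-\bq+q_2&1\\
3&\bs&2&10&H-\bq+q_3-r_3&0\\
4&e_1&1&11&H-\bq+q_3-r_2&0\\
5&e_2&1&12&H-\bq+q_3-r_1&0\\
6&e_3&1&13&H-\bq+q_3&1\\
7&H-\bq&0&14&2H-\bq-\br&0
\end{array}
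\]
We set $L_i=\iota(U_i)=\mu_iK-U_i$ and $\Ex=(L_1,\ldots,L_{14})$.
\end{definition}

For $i<j$, put $D=U_j-U_i$ and $d=\mu_j-\mu_i=-K.D$. Then
\begin{equation}\label{eq:diff}
L_i-L_j=\iota(-D)=D-dK.
\end{equation}
Table \ref{tab:diff} lists the $91$ classes $D$. From now on, $w$ stands for any element of $\{s_1,s_2,e_1,e_2,e_3\}$, and $\tau$ for any sum of three distinct elements of $\{q_3,r_1,r_2,r_3\}$.

\begin{table}[htbp]
\[
\begin{array}{r|l|c}
d&D&\text{number}\\ \hline
1&q_k,\quad r_k,\quad s_k&8\\ \hline
0&s_2-s_1;\quad e_l-e_k,\ q_l-q_k,\ r_l-r_k\ \ (k<l)&10\\
&e_k-s_l,\quad q_3-r_k&9\\
&H-\bq+q_k-w,\quad H-\tau&19\\ \hline
-1&e_k-\bs;\quad q_3-q_k-r_l\ \ (k\neq3)&9\\
&H-\bq+q_k-\bs,\quad H-q_k-\br&6\\
&U_j-w\ \ (j=7,10,11,12,14)&25\\ \hline
-2&U_j-\bs\ \ (j=7,10,11,12,14)&5
\end{array}
\]
\caption{The differences $D=U_j-U_i$ for $i<j$.}\label{tab:diff}
\end{table}

Every entry of the table has degree $0$, $1$ or $2$, and satisfies $D^2=d-2$. Hence
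\begin{equation}\label{eq:chi}
\chi(L_i-L_j)=\chi(-D)=1+\tfrac12(D^2+K.D)=0.
\end{equation}
We also note that for the five entries with $d=-2$,
\begin{equation}\label{eq:dual}
-K-D\ \text{ is one of the classes }\ 2H-\be-\tau,\quad H-\be.
\end{equation}

\subsection{A Criterion for Exceptionality}\label{sec:criterion}

\begin{theorem}\label{thm:criterion}
The sequence $\Ex$ is exceptional on $Y$ if and only if none of the following classes is effective:
\begin{enumerate}
\item[(0)] $s_2-s_1$; \ $e_l-e_k$, $q_l-q_k$, $r_l-r_k$ for $k<l$; \ $e_k-s_l$; \ $q_3-r_k$; \ $\bs-e_k$; \ $q_k+r_l-q_3$ for $k\neq3$;
\item[(1)] $H-\bq+q_k-w$, \ $H-\tau$, \ $H-\be$;
\item[(2)] $2H-\be-\tau$;
\item[(3)] $-K+q_k$, \ $-K+r_k$, \ $-K+s_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:diff}, \eqref{eq:chi} and Serre duality, $H^\bullet(L_i-L_j)$ vanishes if and only if neither $D-dK$ nor $(d+1)K-D$ is effective. We go through Table \ref{tab:diff}.

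If $d=1$, then $2K-D$ has negative degree, and the classes $D-K$ are those in (3).

If $d=0$, then $K-D$ has negative degree. The classes $D$ are those in (0) and (1) other than $\bs-e_k$, $q_k+r_l-q_3$ and $H-\be$.

If $d=-1$, then $D+K$ has negative degree. So does $-D$, unless $-D$ equals $\bs-e_k$ or $q_k+r_l-q_3$.

If $d=-2$, then $D+2K$ has negative degree. By \eqref{eq:dual}, the classes $-K-D$ are $H-\be$ and those in (2).
\end{proof}

\subsection{Failure of Fullness}\label{sec:nonfull}
On our $\CC^*$-surface there are nonzero morphisms between some of the $L_i$, so Proposition \ref{prop:height} does not apply directly. We remove them by deforming the surface.

\begin{lemma}\label{lem:nohom}
Suppose that $Y$ is the blowup of eleven distinct points of a smooth cubic, no three of which lie on a line and no six on a conic. Then $\Hom(L_i,L_j)=0$ for all $i<j$.
\end{lemma}

\begin{proof}
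We must show that $L_j-L_i=dK-D$ is not effective. Let $C\in|-K|$ be the strict transform of the cubic. Each class $-D$ either has negative degree or is of the form considered in Lemma \ref{lem:zero}. So $-D$ is not effective, which settles the case $d=0$. If $d=1$, then $K-D$ has negative degree.

If $d=-1$, then $(-K-D).C=-1$. An effective divisor in this class would contain $C$, and $-D$ would be effective.

If $d=-2$, then $(-2K-D).C=-2$. An effective divisor in this class would contain $C$, and $-K-D$ would be effective. By \eqref{eq:dual}, this would put three of the points on a line or six on a conic.
\end{proof}

\begin{theorem}\label{thm:nonfull}
If $\Ex$ is exceptional on $Y$, then it is not full, and its orthogonal is a universal phantom.
\end{theorem}

\begin{proof}
Let $\cX_0\to\base_0$ be the map from $\PP^2$ to a point. Define inductively $\base_{k+1}=\cX_k$, and let $\cX_{k+1}$ be the blowup of $\cX_k\times_{\base_k}\cX_k$ along the diagonal. Then $\cX_{11}\to\base_{11}$ is a smooth projective family over an irreducible base, and its fibers are all the elevenfold blowups of $\PP^2$. The class $H$ and the exceptional classes extend to the total space. Labeling them as on $Y$, we obtain $\Ex$ on every fiber.

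By semicontinuity, the locus in $\base_{11}$ where $\Ex$ is exceptional is open. If $\Ex$ were full on $Y$, then by Proposition \ref{prop:open} it would be exceptional and full over a nonempty open set. The locus where $\Hom(L_i,L_j)=0$ for all $i<j$ is also open. It is nonempty by Lemma \ref{lem:nohom}, applied to general points of a smooth cubic. These two open sets meet, which contradicts Proposition \ref{prop:height}.

Thus $\D^b(Y)=\langle\Ex^\perp,L_1,\ldots,L_{14}\rangle$ with $\Ex^\perp\neq0$. We have $K_0(Y)\cong\ZZ^{14}$, and the Hochschild homology of $Y$ is $\CC^{14}$ in degree zero. By additivity, both invariants vanish for $\Ex^\perp$. A phantom on a variety whose Chow motive is of Lefschetz type is universal, that is, it remains a phantom after taking the product with any smooth projective variety \cite[Corollary 4.3 and Proposition 4.4]{GO}. This applies to $Y$.
\end{proof}

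Already for distinct points, this replaces the genericity assumption of \cite{K+,MXY1} by a classical condition.

\begin{cor}
Consider eleven distinct points of $\PP^2$ with no three on a line, no six on a conic and no ten on a cubic. The derived category of their blowup contains a phantom.
\end{cor}

\begin{proof}
The classes in (0) are not effective by Lemma \ref{lem:zero}, and those in (1), (2) and (3) are not effective by assumption. Now apply Theorems \ref{thm:criterion} and \ref{thm:nonfull}.
\end{proof}

\section{Phantoms and Torus Actions}\label{sec:phantoms}

We now return to the $\CC^*$-surface $X$, labeled as in Section \ref{sec:surface}.

\begin{theorem}\label{thm:X}
The sequence $\Ex$ is exceptional on $X$.
\end{theorem}

\begin{proof}
We check the four conditions of Theorem \ref{thm:criterion}.

\emph{Condition} (0). We apply Lemma \ref{lem:zero}. In each of $s_2-s_1$, $e_l-e_k$, $r_l-r_k$ and $q_2-q_1$, the subtracted point is blown up before the other one. In every remaining class, the subtracted point lies over one of $O,O'$ and all other points lie over the other. Indeed, $s_1,s_2,q_3$ are exactly the points over $O'$.

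For the other three conditions, we write the class as a multiple of $H$ minus $\sum_{v\in S}v$ and apply Lemma \ref{lem:weights}, with the dimensions \eqref{eq:dims}.

\emph{Condition} (1). Here $|S|=3$. For $H-\bq+q_k-w$ and $H-\be$ we have $S\subset Z_1\cup Z_3$, so $m_1+m_3=3$. For $H-\tau$ we have $S\subset Z_2\cup Z_3$, so $m_2+m_3=3$. In both cases, each of the weights $0,1,2$ satisfies one of the inequalities.

\emph{Condition} (2). Here $(m_1,m_2,m_3)$ is $(3,5,0)$ or $(3,4,1)$. The weights $0,1,2$ satisfy the first two inequalities, and the weight $3$ satisfies the second. The weight $4$ satisfies the second or the third.

\emph{Condition} (3). Here $S$ consists of all exceptional classes but one, and the omitted class is not $e_1$ or $e_2$. So $(m_1,m_2,m_3)$ is $(4,5,3)$, $(5,4,3)$ or $(5,5,2)$. The weights $0,1,2,3$ satisfy the first two inequalities, and the weights $5,6$ satisfy the third. The weight $4$ satisfies exactly two of the three in each case.
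\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:1}]
Combine Theorems \ref{thm:X} and \ref{thm:nonfull} with Proposition \ref{prop:logfano}.
\end{proof}

\begin{rem}
The choice of sequence is essential. Applying $\iota$ to the usual sequence, which consists of $0$, the eleven exceptional classes, $H$ and $2H$, would require among other things that $-K_X+e_1$ is not effective. On $X$ this fails, because the cubic $y(yz-t_3x^2)$ gives a section.
\end{rem}

\begin{proof}[Proof of Main Theorem \ref{main:2}]
Let $T\cong(\CC^*)^{n-1}$ be the torus. By Rosenlicht's theorem and Hilbert's Theorem 90, $Z$ is equivariantly birational to $T\times C$ for a curve $C$. As $Z$ is rational, we may take $C=\PP^1$. The functions $x/z$ and $t$ give an equivariant birational map from $X$ to $\CC^*\times\PP^1$. Hence there is an equivariant birational map $Z\dashrightarrow X\times(\PP^1)^{n-2}$.

By \cite{RY}, its indeterminacy can be resolved by a sequence of blowups $Z'\to Z$ in smooth invariant centers. The resulting morphism $f\colon Z'\to X$ satisfies $Rf_*\CO_{Z'}=\CO_X$. Thus $Lf^*$ embeds $\D^b(X)$, and with it $\Ex^\perp$, as an admissible subcategory of $\D^b(Z')$.
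\end{proof}

\section{Degenerations of Toric Systems}\label{sec:degenerations}

Let $\Ts=(A_1,\ldots,A_{14})$ be the toric system of $\Ex$ on $X$. Since $\iota$ is an isometry fixing $K_X$, the numbers $-A_i^2$ can be read off from Definition \ref{def:sequence}. They give
\[
\tv(\Ts)=\tv(2,1,3,2,2,3,1,2,3,2,2,1,3,3)
\]
in the notation of \cite{HI}.

By a \emph{deformation} or \emph{degeneration} of a toric system, we mean passing from one fiber to another in a smooth proper family of rational surfaces over a connected base, where the classes are restrictions of line bundles on the total space. This includes the homogeneous deformations and degenerations of \cite{HI}.

We also recall the notion of constructibility from \cite{HP,HI}. Given a blowup in a point with exceptional curve $R$, an \emph{augmentation} of a toric system replaces two adjacent classes $A,A'$ by $A-R,\,R,\,A'-R$ and pulls back the others. A toric system is \emph{constructible} if it arises from an exceptional toric system on a Hirzebruch surface by repeated augmentation.

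\begin{lemma}\label{lem:h2}
Let $(B_1,\ldots,B_n)$ be a toric system on a rational surface $Y$. Suppose either that it is exceptional and $-K_Y$ is effective, or that it is constructible. Then $H^2(B_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
In the first case, $H^0(-B_i)=0$ for all $i$; for $i=n$ this follows from Serre duality. If $K_Y-B_i$ were effective, then adding an anticanonical divisor would make $-B_i$ effective. So $H^2(B_i)=0$.

In particular, the claim holds for exceptional toric systems on Hirzebruch surfaces, and it remains to see that it survives augmentation. Let $\pi\colon\widetilde Y\to Y$ be a blowup with exceptional curve $R$. For $a\in\{0,1\}$ we have
\[
h^2(\pi^*B-aR)=h^0\big(\pi^*(K_Y-B)+(1+a)R\big)=h^0(K_Y-B)=h^2(B).
\]
Finally, $h^2(R)=h^0(\pi^*K_Y)=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:3}]
We have $A_2=\iota(s_1)=K_X-s_1$. Hence $\chi(A_2)=1$ and $h^2(A_2)=h^0(s_1)=1$.

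Consider a line bundle $A$ with $\chi(A)=1$ on the fibers of a smooth proper family of rational surfaces over a connected base. On each fiber, at least one of $h^0(A)$ and $h^2(A)$ is nonzero. They cannot both be nonzero, since the canonical class is not effective. Both conditions are closed by semicontinuity, so each holds on all fibers or on none.

It follows that $H^2(A_2')\neq0$ on $X'$. By Lemma \ref{lem:h2}, $\Ts'$ is not constructible. If $X'$ is toric, then $-K_{X'}$ is effective, and the same lemma shows that $\Ts'$ is not exceptional. The canonical toric system of a toric surface is exceptional \cite{HP}, so it differs from $\Ts'$.
\end{proof}

\end{document}
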